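# Beyond the Bloch-Redfield equation: A Lindblad equation accurate to every order at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindblad equations derived from a physical environment usually share the accuracy of the Bloch-Redfield equation, since the higher-order corrections contain negative rates. We prove that this limitation disappears at zero temperature. For a finite system coupled to a bosonic vacuum with a smooth, gapped spectral density, and for every $n$, we construct a time-independent Lindblad equation whose error is of order $(\Gamma\tau)^n(1+\Gamma t)$. Here $\Gamma$ is the interaction rate and $\tau$ the memory time. The bound holds after a short transient, once two fixed maps close to the identity are applied to the initial and final states. Degenerate levels, dark states, counter-rotating terms and bath cross-correlations are all allowed. For gapless spectral densities $J\sim\omega^s$ and coupling $g$, the error on the relaxation timescale is $g^{2s}$, up to an arbitrarily small loss in the exponent. This exponent is optimal when $s>1$ is not an even integer.

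## I. Introduction

An excited quantum system placed in a cold environment gives its energy away to a continuum of modes. At weak coupling, one would like to replace that continuum by a Lindblad master equation (LME),

$$\dot\rho=\mathcal L\rho=G\rho+\rho G^\dagger+\sum_kL_k\rho L_k^\dagger,\qquad G+G^\dagger+\sum_kL_k^\dagger L_k=0,\tag{1}$$

which is completely positive (CP) and can be unraveled into quantum jumps. Second-order perturbation theory gives instead the Bloch-Redfield equation (BRE), which is not of this form.

Several procedures turn the BRE into an LME while keeping the interference between nearby transitions [1–5]. Fernández de la Pradilla, Moreno and Feist [1] treat general zero-temperature environments by symmetrizing the coefficients and discarding the remaining negative eigenvalues of the Kossakowski matrix, a step that they support numerically. Rigorous bounds are available for the universal Lindblad equation [3] and, uniformly in time under a mixing assumption, for the recent equation of Pei and Chen [6]. All these constructions are of second order in the coupling, and the best of these bounds are of order $\Gamma\tau$ on the relaxation timescale. Errors of that size are a general limitation of LMEs [7], although some can be removed by a transformation of the density matrix [8].

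At higher orders, accuracy and positivity have so far been in conflict. Fourth-order equations contain negative rates [9]. Agerskov and Nathan [10] obtained Markovian equations with exponentially small error, but these are not LMEs. They asked whether an operator-space transformation can produce an LME of higher accuracy. The same possibility was raised for adiabatic elimination in Refs. [11,12]. In general the answer is negative: a thermal bath can give a qubit fourth-order relaxation rates that no LME possesses [13,14].

Here we show that the answer is positive, to every order, at zero temperature, which is the setting of Ref. [1]. We first write the exact evolution as a sequence of CP jumps, each of which takes a short time. Negative rates come from these delays. Since a vacuum only allows downward jumps, each level can be given its own clock in such a way that every delay becomes an advance, and advances produce positive rates.

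The first step is a cluster expansion in time, in the spirit of Ref. [15], and leads to a quantum semi-Markov process [16]. The fixed-point equation of the second step is a quantum analog of the classical first-passage equation for Markov additive processes [17]. The article is organized as follows. Section II states the result, and Secs. III and IV prove it. Section V extends it and identifies its limits, and Sec. VI concludes.

## II. Theory

### A. System and environment

We set $\hbar=1$. A $d$-level system with Hamiltonian $H$ couples to bosonic modes, initially in the vacuum, through

$$H_{\rm sb}=\sum_\alpha A_\alpha B_\alpha,\qquad B_\alpha=\sum_\mu\int d\omega\,f_{\alpha\mu}(\omega)a_\mu(\omega)+\text{h.c.}$$

The sums are finite, $A_\alpha=A_\alpha^\dagger$, $\|A_\alpha\|\le1$, and $f$ is square integrable. The spectral density is the matrix $J=ff^\dagger$. We define

$$C(t)=\int J(\omega)e^{-i\omega t}d\omega,\qquad F(t)=\frac1{\sqrt{2\pi}}\int f(\omega)e^{-i\omega t}d\omega,$$

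and write $|F|$ and $|C|$ for the sums of the moduli of the entries. The exact reduced evolution is $\Phi_t$. Superoperators are measured in the induced trace norm, which is equivalent to the diamond norm at fixed $d$.

Three conditions fix a rate $\Gamma$ and a time $\tau$.

* **(C1) Short memory.** $\int|F(t)|(1+|t|/\tau)^p\,dt\le c_p\sqrt\Gamma$ for all $p=0,1,\dots$, with $c_0=1$. In particular, $\int|C|\le\Gamma$.
* **(C2) Positive frequencies.** $f(\omega)=0$ for $\omega<1/\tau$.
* **(C3) Level structure.** $\|H-H_0\|\le\Gamma$ for a Hermitian $H_0$ whose distinct Bohr frequencies, zero included, are at least $1/\tau$ apart.

The small parameter is $\epsilon=\Gamma\tau$. The levels and transitions of $H_0$ may be degenerate, so (C3) includes splittings comparable to the decay rates. Section V removes (C3) and relaxes (C2).

### B. Main result

For any operator $A$, let $A_\omega$ be the component that lowers $H_0$ by $\omega$, so that $[H_0,A_\omega]=-\omega A_\omega$. Define Hermitian matrices by $\gamma(\omega)/2+i\lambda(\omega)=\int_0^\infty C(t)e^{i\omega t}dt$. The second-order generator of Ref. [5] is, in the form needed here,

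$$\mathcal L_2\rho=-i[\bar H+\Delta,\rho]+\sum_{\omega>0}\sum_{\alpha\beta}\gamma_{\alpha\beta}(\omega)\Big(A_{\beta,\omega}\rho A_{\alpha,\omega}^\dagger-\tfrac12\{A_{\alpha,\omega}^\dagger A_{\beta,\omega},\rho\}\Big).$$

Here $\bar H$ is the part of $H$ that commutes with $H_0$, and $\Delta=\sum_{\omega\alpha\beta}\lambda_{\alpha\beta}(\omega)A^\dagger_{\alpha,\omega}A_{\beta,\omega}$.

**Theorem.** *Assume (C1)–(C3), and fix $n\ge1$ and $0<\delta\le1/2$. For sufficiently small $\epsilon$ there are a Lindblad generator $\mathcal L$, a time $t_0=O(\tau\epsilon^{-\delta})$, and linear maps $W_{\rm in},W_{\rm out}$ that preserve trace and Hermiticity, with the following properties.*

*(a) For all $t\ge t_0$,*

$$\big\|\Phi_t-W_{\rm out}\,e^{t\mathcal L}\,W_{\rm in}\big\|\le c\,\epsilon^n(1+\Gamma t).\tag{2}$$

*(b) Both $W_{\rm in}$ and $W_{\rm out}$ equal $1+O(\epsilon^{1-\delta})$.*

*(c) Every jump operator of $\mathcal L$ strictly lowers $H_0$, and $\mathcal L=\mathcal L_2+O(\Gamma\epsilon^{1-\delta})$.*

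*All constants, including the threshold for $\epsilon$, depend only on $n$, $\delta$, $d$, the $c_p$ and the size of the matrix $f$.*

The maps $W_{\rm in}$ and $W_{\rm out}$ describe the initial slip and the dressing by virtual photons. Each is applied once. If they are omitted, the LME alone still has error $O(\epsilon^{1-\delta})$ from $t_0$ up to $\Gamma t=\epsilon^{1-n}$.

## III. Delayed jumps

In the proof we use units with $\tau=1$, so that $\Gamma=\epsilon$. We put $N=n+1$ and

$$R=\epsilon^{-\delta/2},\quad D=\epsilon^{-\delta},\quad b=(8N+1)D,\quad\theta=b+2D,$$

$$t_1=(1+h_*)\theta,\qquad t_0=t_1+b,\qquad T=2t_0.$$

The constant $h_*$ depends only on $d$ and is fixed in Sec. IV C. Thus $R\ll D$, the other times are fixed multiples of $D$, and $\Gamma T=O(\epsilon^{1-\delta})$. The symbol $O(\epsilon^\infty)$ means $O(\epsilon^p)$ for every $p$.

### A. Finite memory

We need a linear version of a known estimate [18].

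**Lemma 1.** *Two vacuum baths with correlation functions $C$ and $C'$ satisfy $\|\Phi_t-\Phi'_t\|\le4t\int_0^\infty|C-C'|$.*

*Proof.* The function $(1-v)C+vC'$ describes two independent vacuum baths with form factors $\sqrt{1-v}f$ and $\sqrt v f'$. The Wick expansion of the corresponding reduced evolution converges absolutely, and its derivative in $v$ singles out one contraction. The other contractions resum to the full unitary evolution with two operators $A_\alpha$ inserted, each on the left or on the right. Each of these four terms has norm at most one. Integration over the two insertion times and over $v\in[0,1]$ gives the bound. ∎

As in Ref. [3], we use white-noise operators $b_\mu(s)$, the Fourier transforms of the $a_\mu(\omega)$. In the interaction picture of the bath,

$$B_\alpha(t)=\sum_\mu\int F_{\alpha\mu}(t-s)b_\mu(s)\,ds+\text{h.c.}$$

We replace $F(t)$ by $F(t+R/2)$, which only relabels $s$, and then restrict it to $[-R,0]$. By (C1) and Lemma 1, this changes $\Phi_t$ by $O(\epsilon^\infty)t$. From now on we work with the truncated model.

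At time $t$ the system touches only the modes $s\in[t,t+R]$, which we call the memory. Earlier modes never interact again, and later ones are still empty. Let $\tilde\Phi_t$ map the initial system state to the joint state of system and memory. Then

$$\Phi_t=\mathrm{Tr}_{\rm m}\tilde\Phi_t,\qquad\tilde\Phi_{t+u}=\mathcal T_u\tilde\Phi_t,\tag{3}$$

where $\mathcal T_u$ is a quantum channel independent of $t$.

### B. Emission amplitudes

Call a pair $(s,\mu)$ a *click*. Let $U_I$ be the propagator over a time interval $I$. For a finite set $S$ of clicks, define the system operator

$$\mathcal A_I(S)=\langle0|\prod_{(s,\mu)\in S}b_\mu(s)\;U_I|0\rangle .$$

Wick's theorem expands it in diagrams with vertices $-iA_\alpha$ at times in $I$ and free evolution between them. Each click is joined to one vertex by a *leg*, with factor $F^*_{\alpha\mu}(t-s)$. The other vertices are paired by *lines*, with factors $C_{\alpha\beta}(t-t')$. Legs and lines have length at most $R$.

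For $|I|\le T$, the integrated norms of all diagrams add up to at most

$$\Gamma^{|S|/2}e^{\Gamma|I|}\le2\Gamma^{|S|/2}.\tag{4}$$

The diagrams with at least $m$ lines starting in a given interval of length $\ell$ contribute at most $(\Gamma\ell)^m/m!$ times this bound.

Call a time *covered* if it lies strictly between the ends of a line. Covering an interval of length $\ell$ requires $m=\lceil\ell/R\rceil$ lines, all starting within a length $\ell+R\le2mR$. Such diagrams therefore contribute at most

$$(2e\Gamma R)^m\le e^{-\ell/R}\tag{5}$$

times the bound (4).

**Lemma 2.** *The no-click amplitude $U_0(t)=\mathcal A_{[0,t]}(\emptyset)$ satisfies*

$$U_0(t)=Ye^{tG}X+O(e^{-t/R}),$$

*where $X,Y=1+O(\Gamma R)$, $[G,H_0]=0$ and $G':=G+iH_0=O(\Gamma)$.*

The proof is in the Appendix. The lemma allows us to cut an amplitude wherever there are no clicks.

**Lemma 3.** *Let $|I|\le T$, and suppose that $(p-D/2,p+D/2)\subset I$ contains no click. Split $I$ and $S$ at $p$ into earlier parts $I_-,S_-$ and later parts $I_+,S_+$. Uniformly in $S$,*

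$$\mathcal A_I(S)=\mathcal A_{I_+}(S_+)\,X^{-1}Y^{-1}\mathcal A_{I_-}(S_-)+\Gamma^{|S|/2}O(\epsilon^\infty).$$

*Proof.* Since $R\le D/8$, no leg has its vertex within $3D/8$ of $p$. In each diagram, let $q_-$ be the first uncovered time $\ge p-3D/8$, and $q_+$ the last uncovered time $\le p+3D/8$. By Eq. (5), we may discard the diagrams with $q_->p-D/4$ or $q_+<p+D/4$.

Every remaining diagram splits at $q_\pm$ into three independent parts. The middle parts sum to $U_0(q_+-q_-)$, and Lemma 2 gives

$$U_0(q_+-q_-)=U_0(q_+-p)X^{-1}Y^{-1}U_0(p-q_-)+O(\epsilon^\infty).$$

The earlier parts followed by $U_0(p-q_-)$ are exactly the diagrams of $\mathcal A_{I_-}(S_-)$ with $q_-\le p-D/4$. By Eq. (5) again, they sum to that amplitude within the stated error. The later parts are treated in the same way. ∎

### C. Renewal form

Tracing out the modes $s<t$ gives

$$\tilde\Phi_t\rho=\sum_{k\ge0}\ \sum_{\mu_1\dots\mu_k}\int_{0<s_1<\dots<s_k<t}\Psi(S)\rho\Psi(S)^\dagger\,d^ks.\tag{6}$$

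Here $\Psi(S)$ maps the system into system plus memory. Its components are $\mathcal A_{[0,t]}(S\cup S')$, with $S'$ a set of clicks in $(t,t+R)$. Equation (4) gives $\|\Psi(S)\|=O(\Gamma^{k/2})$, and the components with $S'\ne\emptyset$ have total squared norm $O(\Gamma^{k+1}R)$.

Let $\chi(u)$ be a fixed smooth, nondecreasing function of $u/D$, equal to $0$ for $u\le D$ and to $1$ for $u\ge2D$. The points $0,s_1,\dots,s_k,t$ delimit $k+1$ gaps. For each gap, of length $\ell$, we insert

$$1=\chi(\ell-2D)+[1-\chi(\ell-2D)]$$

into Eq. (6). We call the gap *open* in the first term and *closed* in the second. Open gaps have $\ell\ge3D$, and closed gaps have $\ell\le4D$.

With Lemma 3, we cut each open gap at distance $D$ from both ends. By Lemma 2, the middle piece, of length $u=\ell-2D$, then acts as

$$r(u)=\chi(u)e^{u\mathcal L_0},\qquad\mathcal L_0\rho=G\rho+\rho G^\dagger .$$

We call the other pieces *clusters*. The first cluster has Kraus operator $Y^{-1}\mathcal A$ and the last has $\Psi X^{-1}$. An interior cluster has at least one click and Kraus operator

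$$K(S)=Y^{-1}\mathcal A(S)X^{-1}.$$

In each case the amplitude is taken over the time interval of the cluster.

We retain the clusters with at most $2N$ clicks outside the memory, which last at most $b$. We integrate their CP maps over the clicks, with the weights of the closed gaps, and record the duration $u$. This defines CP-valued measures $\mathcal I(du)$, $\mathcal J(du)$ and $\mathcal O(du)$ on $[0,b]$, for the first, interior and last clusters respectively.

By Eq. (4), $\mathcal J$ has total norm $O(\Gamma)$. Each of $\mathcal I$ and $\mathrm{Tr}_{\rm m}\mathcal O$ consists of a part of norm $O(\Gamma D)$ and an atom at $u=D$. The atom equals $e^{D\mathcal H_0}+O(\Gamma D)$, where $\mathcal H_0=-i[H_0,\cdot\,]$.

**Lemma 4.** *With $*$ denoting convolution in time, for $t_0\le t\le T$,*

$$\tilde\Phi_t=\sum_{m\ge0}\big(\mathcal O*r*(\mathcal J*r)^{*m}*\mathcal I\big)(t)+O(\epsilon^N).\tag{7}$$

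*Proof.* A term with $k$ clicks needs at most $2k+2$ cuts. These change $\Psi(S)$ by at most $c^{k+1}\Gamma^{k/2}O(\epsilon^\infty)$, and the errors sum to $O(\epsilon^\infty)$ in Eq. (6).

Before or after cutting, the terms with $k>2N$ have total norm at most $c\sum_{k>2N}(c\Gamma T)^k/k!=O(\epsilon^N)$. They include all terms with a discarded cluster. Since $t\ge4(2N+1)D$, they also include all terms without an open gap. Taking the gap lengths as integration variables turns the rest into Eq. (7). ∎

## IV. Non-positivity

### A. Description of the problem

Every factor in Eq. (7) is CP, but the jumps take time. To see why this matters, consider a cascade $2\to1\to0$ with rates $\gamma_2,\gamma_1$, in which each jump is completed after a delay $u$. The ground-state population obeys

$$\dot p_0(t)=\gamma_1p_1(t-u)\simeq\gamma_1(1+u\gamma_1)p_1(t)-u\gamma_1\gamma_2\,p_2(t).$$

The time-local equation thus contains a negative rate from $2$ to $0$. Discarding it would cause an error of fourth order in the coupling.

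Instead, read each level on its own clock, $y_j(t)=p_j(t-j\theta)$, with $\theta\ge u$. Then $\dot y_0(t)=\gamma_1y_1(t+\theta-u)$, and the direct rate becomes $+(\theta-u)\gamma_1\gamma_2$. We now carry out this change for the full density matrix and to all orders.

### B. Only downward jumps survive

Let $\mathcal J_\omega$ be the measure $\mathcal J$ with $K$ replaced by its component $K_\omega$, and put $\mathcal J_\downarrow=\sum_{\omega>0}\mathcal J_\omega$.

**Lemma 5.** *(i) For every retained interior cluster and every $\omega\le0$, $K_\omega(S)=O(\epsilon^\infty)$. (ii) On $[0,T]$, $r*\mathcal J*r=r*\mathcal J_\downarrow*r+O(\epsilon^\infty)$.*

*Proof.* (i) Place the cluster on an interval $[p,q]$ centered in $[0,T]$, and let $S+u$ denote its clicks translated by $u$. For $|u|\le D$, Lemmas 2 and 3 give

$$\mathcal A_{[0,T]}(S+u)=Ye^{(T-q-u)G}K(S)\,e^{(p+u)G}X+O(\epsilon^\infty).\tag{8}$$

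Restore the untruncated $F$ in the legs only. This changes the left side by $O(\epsilon^\infty)$. The resulting amplitude $\mathcal A^\sharp$ is a bounded, continuous and integrable function of $s_1,\dots,s_k$. By (C2), it is a superposition of waves $e^{-i\sum_j\omega_js_j}$ with every $\omega_j\ge1$.

Choose a Schwartz function $\varphi$ with $\int\varphi=1$ and Fourier support in $[-1/2,1/2]$. For $\omega\le0$,

$$\int e^{i\omega u}\varphi(u)\,\mathcal A^\sharp(S+u)\,du=0.$$

The region $|u|>D$ contributes $O(\epsilon^\infty)$. In the remaining region we insert Eq. (8) and remove the $u$-independent outer factors, which have bounded inverses. The component $\omega$ of the result is

$$\int_{-D}^{D}\varphi(u)\,e^{-uG'}K_\omega e^{uG'}du=O(\epsilon^\infty).$$

The linear map acting on $K_\omega$ is $1+O(\Gamma)$, which proves (i).

(ii) Let $\Pi_\nu$ be the spectral projections of $\mathcal H_0$, with $\mathcal H_0\Pi_\nu=-i\nu\Pi_\nu$. They commute with $\mathcal L_0$, and $\sum_\nu\Pi_\nu\mathcal J\Pi_\nu=\sum_\omega\mathcal J_\omega$. By (i), it suffices to bound the terms with $\nu\ne\nu'$,

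$$\iint\chi(u)\chi(t-w-u)\,e^{u\mathcal L_0}\Pi_\nu\mathcal J(dw)\Pi_{\nu'}e^{(t-w-u)\mathcal L_0}\,du .$$

As a function of $u$, the integrand is $e^{-i(\nu-\nu')u}$ times a smooth, compactly supported factor. Each derivative of that factor gains $O(1/D)$, because $G'=O(\Gamma)$. Since $|\nu-\nu'|\ge1$ by (C3), repeated integration by parts gives $O(\epsilon^\infty)$. ∎

Every $\mathcal J$ in Eq. (7) stands between two factors $r$, so we can replace them one at a time. The errors are summable because $\mathcal J*r$ and $\mathcal J_\downarrow*r$ have $L^1[0,T]$ norm $O(\Gamma T)$. Hence, for $t_0\le t\le T$,

$$\tilde\Phi_t=(\mathcal O*x)(t)+O(\epsilon^N),\qquad x=\sum_m r*(\mathcal J_\downarrow*r)^{*m}*\mathcal I.\tag{9}$$

The last sum is finite, since each jump lowers $H_0$, and it defines $x(t)$ for all times.

Now $r$ is the convolution of $e^{u\mathcal L_0}1_{u\ge0}$ with the CP-valued measure $\xi(du)=\chi'(u)e^{u\mathcal L_0}du$. Moreover, $\xi*\mathcal I$ is supported in $[0,\theta]$. Differentiating $x=r*(\mathcal I+\mathcal J_\downarrow*x)$ therefore shows that $z(t)=e^{-t\mathcal H_0}x(t)$ obeys

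$$\dot z(t)=\mathcal L_0'z(t)+\sum_{\omega>0}\int_0^\theta\mathcal M_\omega(du)\,z(t-u),\qquad t\ge\theta.\tag{10}$$

Here $\mathcal L'_0=\mathcal L_0-\mathcal H_0$ and $\mathcal M_\omega(du)=e^{-u\mathcal H_0}(\xi*\mathcal J_\omega)(du)$. Each $\mathcal M_\omega$ is CP-valued, has total norm $O(\Gamma)$, and has Kraus operators that lower $H_0$ by $\omega$. The form of $\mathcal I$ also gives $z(t)=1+O(\Gamma D)$ on $[\theta,T]$.

### C. Level-dependent time shifts

The clock offsets should follow the energies but stay bounded when $\|H_0\|$ is large. For the eigenvalues $E_i$ of $H_0$, consider the signs $(+,0,-)$ of all combinations

$$E_i-E_j-E_k+E_l.\tag{11}$$

Only finitely many sign patterns occur in dimension $d$. For each one, fix a representative list of nonnegative numbers whose nonzero differences are at least one. Let $h$ have the eigenvectors of $H_0$ and the representative of its pattern as eigenvalues.

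Then $h$ is a function of $H_0$, and $0\le h\le h_*$ with $h_*$ depending only on $d$. An operator that lowers $H_0$ by $\omega>0$ lowers $h$ by a definite amount $q(\omega)\ge1$.

Let $P_\eta$ be the spectral projections of the map $\rho\mapsto\frac12\{h,\rho\}$, whose eigenvalues $\eta$ lie in $[0,h_*]$. They commute with $\mathcal L_0'$, and $P_\eta\mathcal M_\omega=\mathcal M_\omega P_{\eta+q(\omega)}$. Define

$$y(t)=\sum_\eta P_\eta\,z(t-\eta\theta).$$

For $t\ge t_1$, Eq. (10) becomes

$$\dot y(t)=\mathcal L_0'y(t)+\sum_{\omega>0}\int_0^\theta\mathcal M_\omega(du)\,y\big(t+q(\omega)\theta-u\big).\tag{12}$$

All the shifts $q(\omega)\theta-u$ are nonnegative. This gives the central step of the proof.

**Lemma 6.** *The equation*

$$\mathcal K'=\mathcal L_0'+\sum_{\omega>0}\int_0^\theta\mathcal M_\omega(du)\,e^{(q(\omega)\theta-u)\mathcal K'}\tag{13}$$

*has a solution $\mathcal K'=O(\Gamma)$ that commutes with $\mathcal H_0$. The map $\mathcal K'-\mathcal L_0'$ is CP, and its Kraus operators strictly lower $H_0$. Moreover, $y(t)=e^{(t-t_1)\mathcal K'}y(t_1)$ for $t\ge t_1$.*

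*Proof.* Iterate Eq. (13), starting from $\mathcal K'_0=\mathcal L_0'$. Suppose that $\mathcal K'_j-\mathcal L_0'$ is CP. Its Dyson series then shows that $e^{v\mathcal K'_j}$ is CP for $v\ge0$. Since all the shifts are nonnegative, $\mathcal K'_{j+1}-\mathcal L'_0$ is CP too. The same induction gives the norm bound, the commutation with $\mathcal H_0$ and the lowering property.

Next, $\mathcal K'_1-\mathcal K_0'$ lowers $\eta$ by at least one. If $\mathcal K'_j-\mathcal K'_{j-1}$ lowers $\eta$ by at least $j$, then so does the difference of their exponentials, by Duhamel's formula. The additional factor $\mathcal M_\omega$ makes $\mathcal K'_{j+1}-\mathcal K'_j$ lower $\eta$ by at least $j+1$. The iteration thus stops after at most $h_*+1$ steps, at an exact solution.

By Eq. (13), $e^{(t-t_1)\mathcal K'}y(t_1)$ solves Eq. (12). Its difference $w$ from $y$ also solves it, with $w(t_1)=0$. For the largest $\eta$, the equation reads $P_\eta\dot w=\mathcal L_0'P_\eta w$, so that component vanishes on $[t_1,\infty)$. Each lower component has a source involving only higher components at times $\ge t_1$. Downward induction gives $w=0$. ∎

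To undo the shifts, put

$$\mathcal K=\mathcal H_0+\mathcal K',\qquad V=e^{-t_1\mathcal K'}y(t_1),\qquad W=\sum_\eta P_\eta e^{\eta\theta\mathcal K'}.$$

Then $x(t)=We^{t\mathcal K}V$ for $t\ge t_1$, and Eq. (9) becomes

$$\tilde\Phi_t=\tilde We^{t\mathcal K}V+O(\epsilon^N),\qquad\tilde W=\int\mathcal O(du)\,We^{-u\mathcal K},\tag{14}$$

for $t_0\le t\le T$. Both $V$ and $\mathrm{Tr}_{\rm m}\tilde W$ preserve Hermiticity and equal $1+O(\Gamma D)$.

### D. Trace preservation and long times

The generator $\mathcal K$ has the form (1), except for the trace condition. Let $Q=\tilde W^\dagger(1)$, which is Hermitian and equals $1+O(\Gamma D)$. Since $\tilde\Phi_t$ preserves the trace, Eq. (14) gives

$$V^\dagger e^{t\mathcal K^\dagger}Q=1+O(\epsilon^N),\qquad t_0\le t\le T.$$

It follows that $(e^{u\mathcal K^\dagger}-1)Q=O(\epsilon^N)$ for $0\le u\le\pi$. This holds separately for each component $Q_\omega$.

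For $\omega\ne0$, take $u=\pi/|\omega|$. On that component $e^{u\mathcal K^\dagger}=-1+O(\Gamma)$, so $Q_\omega=O(\epsilon^N)$. For $\omega=0$, take $u=1$. On that component $e^{\mathcal K^\dagger}-1=(1+O(\Gamma))\mathcal K^\dagger$, so $\mathcal K^\dagger Q_0=O(\epsilon^N)$.

The operator $Q_0$ is positive definite and commutes with $H_0$. Let $\mathcal S\rho=Q_0^{1/2}\rho Q_0^{1/2}$, and define

$$\mathcal L=\mathcal S\mathcal K\mathcal S^{-1}-\tfrac12\{Z,\cdot\,\},\qquad Z=Q_0^{-1/2}(\mathcal K^\dagger Q_0)Q_0^{-1/2}=O(\epsilon^N).\tag{15}$$

Conjugation by $\mathcal S$ preserves the operator form in Eq. (1), and $\mathcal L^\dagger(1)=0$. Thus $\mathcal L$ is exactly a Lindblad generator, and its jump operators strictly lower $H_0$.

With $W_{\rm in}=\mathcal SV$ and $\tilde W_{\rm out}=\tilde W\mathcal S^{-1}$, Eq. (14) gives

$$\tilde\Phi_t=\tilde W_{\rm out}e^{t\mathcal L}W_{\rm in}+O(T\epsilon^N),\qquad t_0\le t\le2t_0.\tag{16}$$

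To reach later times, insert Eq. (16) on both sides of $\tilde\Phi_{2t_0}=\mathcal T_{t_0}\tilde\Phi_{t_0}$. Since $e^{t_0\mathcal L}W_{\rm in}$ has a bounded inverse,

$$\mathcal T_{t_0}\tilde W_{\rm out}=\tilde W_{\rm out}e^{t_0\mathcal L}+O(T\epsilon^N).$$

Both $\mathcal T_{t_0}$ and $e^{t\mathcal L}$ are contractions, so the errors of successive steps simply add. Equation (16) therefore holds for all $t\ge t_0$, with error

$$O(T\epsilon^N)(1+t/t_0)=O(\epsilon^n)(1+\Gamma t).$$

We set $W_{\rm out}=\mathrm{Tr}_{\rm m}\tilde W_{\rm out}$ and add the truncation error of Sec. III A. This proves (a) and (b).

The estimates on $Q$ show that both maps preserve the trace up to $O(\epsilon^N)$. Adding the missing trace times $1/d$ makes this exact without affecting Eq. (2).

### E. Leading order

Up to a phase, a cluster with one click has

$$K_\omega=\sqrt{2\pi}\,e^{-2iDH_0}\sum_\alpha f^*_{\alpha\mu}(\omega)A_{\alpha,\omega}+O(\Gamma^{3/2}D).$$

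Larger clusters have total norm $O(\Gamma^2D)$. The free rotation cancels in $\mathcal M_\omega$, while $\mathcal S$ and the exponentials in Eq. (13) equal $1+O(\Gamma D)$. Since $\gamma=2\pi ff^\dagger$, the jump part of $\mathcal L$ agrees with that of $\mathcal L_2$ up to $O(\Gamma^2D)$. Equation (A2) gives the same agreement for the remaining part. This proves (c) and completes the proof of the theorem. ∎

## V. Range of validity

### A. Arbitrary level structure

**Corollary 1.** *Under (C1) and (C2) alone, Eq. (2) holds for every $n$, uniformly over all Hamiltonians $H$. The quantities $\Gamma t_0$, $\|W_{\rm in}-1\|$ and $\|W_{\rm out}-1\|$ are $O(\epsilon^{1/(2d^4+2)})$.*

*Proof.* Evaluate the at most $d^4$ combinations (11) on the eigenvalues of $H$. Put $x_j=\Gamma\epsilon^{-j/(d^4+1)}$ for $0\le j\le d^4+1$. Some interval $(x_j,x_{j+1}]$ contains none of their moduli.

Project the eigenvalue vector orthogonally onto the subspace where all combinations of modulus $\le x_j$ vanish. Only finitely many such subspaces exist, so the vector moves by at most $c_dx_j$, where we take $c_d\ge1$. This defines $H_0$, whose nonzero combinations exceed $x_{j+1}/2$ in modulus for small $\epsilon$.

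Conditions (C1)–(C3) now hold with $\Gamma'=c_dx_j\ge\Gamma$ and $\tau'=2/x_{j+1}\ge\tau$. Their product is $2c_d\epsilon^{1/(d^4+1)}$, and $\Gamma'\le c_d\Gamma/\epsilon$. Apply the theorem with $\delta=1/2$ and order $(n+1)(d^4+1)$. ∎

### B. Gapless spectral densities

Let $f=gf_0$ and $H=H_0+g^2H_1$, with $f_0$, $H_0$ and $H_1$ fixed. Suppose that $f_0$ vanishes for $\omega\le0$, is smooth for $\omega>0$, and decreases rapidly at infinity together with its derivatives. Near zero, assume $|\partial_\omega^kf_0|\le c_k'\omega^{s/2-k}$ for all $k$ and some $s>0$.

**Corollary 2.** *For every $0<a<2$ and sufficiently small $g$, there are a Lindblad generator and maps $W_{\rm in},W_{\rm out}$ such that*

$$\|\Phi_t-W_{\rm out}e^{t\mathcal L}W_{\rm in}\|\le c\,g^{as}(1+g^2t),\qquad t\ge t_0.$$

*Here $g^2t_0$, $\|W_{\rm in}-1\|$ and $\|W_{\rm out}-1\|$ are $O(g^{(2-a)(1-\delta)})$.*

*Proof.* Multiply $f$ by a smooth cutoff that vanishes below $\Omega=g^a$ and equals one above $2\Omega$. Decompose the low-frequency region into smooth dyadic pieces at frequencies $\Omega_j=2^{-j}$. By scaling, the piece of $f$ at $\Omega_j$ contributes $O(g\Omega_j^{s/2})$ to $\int|F|(1+\Omega_j|t|)^pdt$. The piece of $J$ at $\Omega_j$ contributes $O(g^2\Omega_j^s)$ to $\int|C|$.

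Summing the first estimate over $\Omega_j\gtrsim\Omega$ verifies (C1) for the modified bath, with $\Gamma=O(g^2)$ and $\tau=1/\Omega$. Conditions (C2) and (C3) also hold, and $\epsilon=O(g^{2-a})$. Summing the second estimate over $\Omega_j\lesssim\Omega$ and using Lemma 1 shows that the cutoff costs $O(g^2\Omega^st)$. Apply the theorem with $n\ge as/(2-a)$. ∎

For every $s>1$, this improves on the $O(g^2)$ error of second-order equations. In the electromagnetic case $s=3$, the exponent can be taken arbitrarily close to six.

The limit $2s$ is intrinsic. Take a qubit with $H=0$, $A=\sigma_z$ and $J=g^2\omega^se^{-\omega}$, where $s>1$ is not an even integer. Its coherence is multiplied exactly by

$$\exp\Big[-4\int J(\omega)\frac{1-\cos\omega t}{\omega^2}d\omega\Big]=c_\infty\big[1+\kappa\,g^{2s}v^{1-s}+o(g^{2s})\big].$$

Here $v=g^2t\in[1,2]$ and $c_\infty\to1$ as $g\to0$. The constant $\kappa=4\cos[\pi(s-1)/2]\int_0^\infty\omega^{s-2}e^{-\omega}d\omega$ is nonzero.

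Sample at $v=1+(i+j)/10$, with $0\le i,j\le5$, to form a $6\times6$ matrix. Any matrix element of $W_{\rm out}e^{t\mathcal L}W_{\rm in}$ yields a matrix of rank at most four. After subtracting the constant $c_\infty$, the rank is at most five.

In contrast, the matrix sampled from $v^{1-s}\propto\int_0^\infty e^{-vw}w^{s-2}dw$ is a positive definite Gram matrix. It lies at a fixed distance from all singular matrices. The error is therefore at least a positive constant times $g^{2s}$ at one of the sampled times. This holds for every time-independent linear generator and every pair of linear maps, CP or not.

### C. Few-mode baths and temperature

Condition (C2) was used only in Lemma 5(i). That statement is exact for excitation-conserving couplings, even when $J$ has tails at negative frequency.

Specifically, suppose that an excitation number $h$ with integer spectrum commutes with $H$, and that every $\sum_\alpha f_{\alpha\mu}^*(\omega)A_\alpha$ lowers it by one. Suppose also that (C3) holds with $H_0$ a positive multiple of $h$. Then $X$, $Y$ and $G$ commute with $h$, and $K(S)$ lowers $h$ by $|S|$. The theorem therefore covers Lorentzian and few-mode baths within the rotating wave approximation.

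This class also shows that the vacuum assumption is essential. Tokieda *et al.* [14] consider a qubit coupled resonantly, with strength $g$, to a mode with loss rate $\kappa$ and thermal occupation $\bar n$. At fourth order, the dephasing dissipator has the coefficient $-24g^4\bar n(\bar n+1)/\kappa^3$. They prove that no change of parametrization then restores complete positivity. Our theorem shows that, at $\bar n=0$, no such obstruction arises at any order, for any finite number of emitters or levels.

## VI. Conclusion

At zero temperature, complete positivity does not limit the perturbative accuracy of a Markovian master equation. The negative rates that appear beyond the BRE can be absorbed into level-dependent time shifts, and Eqs. (13) and (15) then give an LME of any prescribed order. For vacuum baths, this answers the question of Ref. [10]. It also extends the program of Ref. [1] from a numerically supported second-order prescription to a proven construction at every order.

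The result is asymptotic in the coupling, its constants depend on the system dimension, and the maps $W_{\rm in}$ and $W_{\rm out}$ are not claimed to be CP. Extensions to macroscopic systems, and a classification of the thermal baths that admit higher-order LMEs, are not addressed here.

## Appendix: The no-click amplitude

Here we prove Lemma 2. Let $\Sigma(u)$ be the sum of the click-free diagrams whose first and last vertices lie at $0$ and $u$, and which cover $(0,u)$. Separating the last such block gives

$$\dot U_0=-iHU_0+\Sigma*U_0,\qquad U_0(0)=1.$$

A block with $m$ lines has length at most $mR$ and integrated norm at most $\Gamma(\Gamma mR)^{m-1}/(m-1)!$. Summing over $m$ gives $\int\|\Sigma(u)\|e^{2u/R}du=O(\Gamma)$. Consequently,

$$G_1=-iH+\int_0^\infty e^{-uG_1}\Sigma(u)\,du\tag{A1}$$

defines a contraction, with Lipschitz constant $O(\Gamma R)$, on a ball of radius $O(\Gamma)$ around $-iH$. Let $G_1$ be its fixed point, and put

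$$\zeta(v)=\int_v^\infty e^{-(u-v)G_1}\Sigma(u)\,du.$$

Then $\zeta(0)=G_1+iH$ and $\zeta'=G_1\zeta-\Sigma$. Direct differentiation shows that

$$U_0+\zeta*U_0=e^{tG_1}.$$

Since $\int\|\zeta(v)\|e^{v/R}dv=O(\Gamma R)$, the series $\sigma=\sum_{j\ge1}(-\zeta)^{*j}$ converges and obeys the same bound. Hence

$$U_0(t)=e^{tG_1}+\int_0^t\sigma(v)e^{(t-v)G_1}dv=Y_1e^{tG_1}+O(e^{-t/R}),$$

where $Y_1=1+\int_0^\infty\sigma(v)e^{-vG_1}dv=1+O(\Gamma R)$.

Finally, $G_1=-iH_0+O(\Gamma)$, and the distinct eigenvalues of $H_0$ are at least one apart. Standard block diagonalization gives $G_1=\Xi G\Xi^{-1}$, with $\Xi=1+O(\Gamma)$ and $[G,H_0]=0$. Moreover, $G$ equals the block-diagonal part of $G_1$ up to $O(\Gamma^2)$. Taking $Y=Y_1\Xi$ and $X=\Xi^{-1}$ proves the lemma. ∎

The one-line part of $\Sigma(u)$ is $-\sum_{\alpha\beta}C_{\alpha\beta}(u)A_\alpha e^{-iuH}A_\beta$. Inserting it in Eq. (A1) gives the expansion used in Sec. IV E,

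$$G=-i(\bar H+\Delta)-\frac12\sum_{\omega>0}\sum_{\alpha\beta}\gamma_{\alpha\beta}(\omega)A^\dagger_{\alpha,\omega}A_{\beta,\omega}+O(\Gamma^2R).\tag{A2}$$

## References

[1] D. Fernández de la Pradilla, E. Moreno, and J. Feist, arXiv:2402.06354 (2024).

[2] G. McCauley, B. Cruikshank, D. I. Bondar, and K. Jacobs, npj Quantum Inf. **6**, 74 (2020).

[3] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[4] D. Davidović, Quantum **4**, 326 (2020).

[5] A. Trushechkin, Phys. Rev. A **103**, 062226 (2021).

[6] J.-H. Pei and J.-F. Chen, arXiv:2611.24911 (2026).

[7] D. Tupkary, A. Dhar, M. Kulkarni, and A. Purkayastha, Phys. Rev. A **105**, 032208 (2022).

[8] F. Nathan and M. S. Rudner, Phys. Rev. B **109**, 205140 (2024).

[9] C. Müller and T. M. Stace, arXiv:1608.04163 (2016).

[10] J. Agerskov and F. Nathan, arXiv:2603.04504 (2026).

[11] E. M. Kessler, Phys. Rev. A **86**, 012126 (2012).

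[12] R. Azouit, F. Chittaro, A. Sarlette, and P. Rouchon, Quantum Sci. Technol. **2**, 044011 (2017).

[13] B. B. Laird, J. Budimir, and J. L. Skinner, J. Chem. Phys. **94**, 4391 (1991).

[14] M. Tokieda, C. Elouard, A. Sarlette, and P. Rouchon, arXiv:2303.04495 (2023).

[15] W. De Roeck and A. Kupiainen, Commun. Math. Phys. **305**, 797 (2011).

[16] H.-P. Breuer and B. Vacchini, Phys. Rev. Lett. **101**, 140402 (2008).

[17] B. D'Auria, J. Ivanovs, O. Kella, and M. Mandjes, J. Appl. Probab. **47**, 1048 (2010).

[18] F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017).
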